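# All coefficients of the q-Dyson product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sills evaluated three non-constant coefficients of the Dyson product. Lv, Xin and Zhou extended his results to all monomials with square-free numerator in the q-Dyson product. We give an explicit formula for the coefficient of every monomial, in any number of variables. We determine the exact denominator of its ratio to the constant term. We also show that, in four or more variables, Sills's three families are the only non-constant coefficients of the Dyson product for which this ratio splits into linear factors. The proof computes one trace in two bases.

## 1. Introduction

Write $(u)_a=(1-u)(1-qu)\cdots(1-q^{a-1}u)$. For nonnegative integers $a_1,\dots,a_n$ with sum $\sigma$, the q-Dyson product is

$$D(x;a)=\prod_{1\le i<j\le n}(x_i/x_j)_{a_i}\,(qx_j/x_i)_{a_j}.$$

At $q=1$ it is the Dyson product. Sills's convention [13] is obtained by inverting every $x_i$.

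We study $[x^\delta]D$, where $\delta\in\mathbb Z^n$ has sum zero. We call
$$k=\max_j\delta_j$$
the *layer* of $\delta$. The best previous results are the following.

* **Layer 0.** Zeilberger and Bressoud [16] proved Andrews's conjecture that the constant term is $(q)_\sigma/\prod_j(q)_{a_j}$.
* **Layer 1.** Sills [13] treated, at $q=1$, the three families in which the positive entries of $\delta$ are $(1)$ or $(1,1)$; see also Kadell [6]. Lv, Xin and Zhou [9] evaluated the whole first layer for general $q$. This proved Sills's conjectures and extended Stembridge's equal-parameter formula [15]. Related evaluations appear in [7, §5].
* **Layer 2.** At $q=1$, Lv, Xin and Zhou [10] evaluated the coefficients of $x_r^2/x_s^2$ and $x_r^2/(x_sx_u)$. They named the numerators $x_r^2x_s$ and $x_r^3$ as the next cases and left the q-analogues open. Another method for $q=1$ is given in [12].
* **Fixed $n$ and $\delta$.** Sills and Zeilberger [14] gave a guess-and-prove algorithm at $q=1$ and observed some denominator factors empirically. Ekhad and Zeilberger [3], extending Károlyi and Nagy [8], proved that the ratio to the constant term is rational in $q,q^{a_1},\dots,q^{a_n}$, with a denominator that is a product of binomials. Their algorithm gives a finite sum over interpolation nodes. Its terms can have poles that cancel, and the poles that survive are not identified in general.

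## 2. New results

Let $t_1,\dots,t_n$ be indeterminates and let $T=t_1\cdots t_n$. For $S\subseteq[n]=\{1,\dots,n\}$ put

$$\bar S=[n]\setminus S,\qquad t_S=\prod_{j\in S}t_j,\qquad a(S)=\sum_{j\in S}a_j,\qquad \delta(S)=\sum_{j\in S}\delta_j.$$

**Definition.** A *marked matrix* for $\delta$ is a pair $(v,r)$. Here $v=(v_{ij})_{i\ge1,\,j\in[n]}$ is an integer matrix with finitely many nonzero entries, and $r_j\ge1$ marks one row in column $j$. We require:

1. every row has sum $0$, and column $j$ has sum $\delta_j$;
2. $v_{ij}\ge1$ for $i<r_j$, and $v_{ij}\le0$ for $i>r_j$.

By Lemma 5 below there are finitely many marked matrices, and only their first $k$ rows can be nonzero. Define

$$S_m=\{j:r_j>m\},\qquad P_{m,j}=v_{m1}+\dots+v_{mj},\qquad \eta_j=\delta_j+1-r_j+P_{r_j,\,j-1},$$

where $P_{m,0}=0$, and

$$\theta_m=\max_{j\in[n]}\theta_{mj},\qquad 
\theta_{mj}=\begin{cases}P_{m+1,j}-P_{m,j-1}-1,& r_j>m,\\ P_{m+1,j-1}-P_{m,j},& r_j\le m.\end{cases}$$

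**Theorem 1 (all coefficients).** *For all $n$, $a$ and $\delta$,*

$$[x^\delta]D(x;a)=\frac{(q)_\sigma}{(q)_{a_1}\cdots(q)_{a_n}}\;R_\delta(q;q^{a_1},\dots,q^{a_n}),$$

*where, summing over the marked matrices for $\delta$,*

$$R_\delta(q;t)=\sum_{(v,r)}\ \prod_{j=1}^n(-1)^{r_j-1}t_j^{\eta_j}\ \prod_{m=1}^k\big(q^mt_{\bar S_m}\big)^{\theta_m}\,\frac{1-q^mT}{1-q^mt_{\bar S_m}}.\tag{1}$$

For $\delta=0$ the sum has one term, equal to $1$. Our proof does not use the Zeilberger–Bressoud theorem. If the sum of the positive entries of $\delta$ is fixed, the number of terms in (1) is bounded by a polynomial in $n$.

At $q=1$ the terms can be collected. Call a chain $\mathbf S=(S_1\supseteq\dots\supseteq S_k)$ of subsets of $[n]$ *admissible* if

$$d_m:=\delta(S_m)-m|S_m|\ge0\qquad(1\le m\le k).$$

Put $S_0=[n]$ and $n_i=|S_{i-1}\setminus S_i|$, and define

$$K(\mathbf S)=[z_1^{d_1}\cdots z_{k-1}^{d_{k-1}}]\prod_{1\le i<l\le k}(1-z_iz_{i+1}\cdots z_{l-1})^{-n_i-n_l}.\tag{2}$$

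This is a Kostant partition function with repeated roots. It does not depend on $a$.

**Theorem 2 (the case $q=1$).** *We have*

$$[x^\delta]\prod_{i\ne j}(1-x_i/x_j)^{a_i}=\frac{\sigma!}{a_1!\cdots a_n!}\,\rho_\delta(a),$$

*where*

$$\rho_\delta(a)=\sum_{\mathbf S\text{ admissible}}K(\mathbf S)\prod_{m=1}^k(-1)^{|S_m|}\,\frac{m+\sigma}{m+a(\bar S_m)}.\tag{3}$$

Write $b(N,d)=[z^d](1-z)^{-N}=\binom{N+d-1}{d}$. In the first three layers, (2) reads

$$K=\begin{cases}1,&k=1,\\ b(n_1+n_2,\,d_1),&k=2,\\ \sum_{p=0}^{\min(d_1,d_2)}b(n_1+n_3,\,p)\,b(n_1+n_2,\,d_1-p)\,b(n_2+n_3,\,d_2-p),&k=3.\end{cases}$$

The first line contains Sills's theorems. The other two contain the results of [10] and all the next cases proposed there.

Now let

$$\mathcal P=\{(S,m):\ \emptyset\ne S\subseteq[n],\ m\in\mathbb Z_{\ge1},\ m|S|\le\delta(S)\}.$$

Since $\delta([n])=0$, every set occurring in $\mathcal P$ is a proper subset of $[n]$.

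**Theorem 3 (exact denominators).** *In lowest terms, the denominators of $R_\delta$ and $\rho_\delta$ are respectively*

$$\prod_{(S,m)\in\mathcal P}\big(1-q^mt_{\bar S}\big)\qquad\text{and}\qquad\prod_{(S,m)\in\mathcal P}\big(m+a(\bar S)\big).$$

In particular, every pole of a term of (1) is a pole of the sum.

Say that $\rho_\delta$ *splits* if its numerator is a product of polynomials of degree at most one in $\mathbb C[a_1,\dots,a_n]$. For $n=2$ this always holds, by the binomial theorem.

**Theorem 4 (product formulas).** *Let $n\ge3$ and $\delta\ne0$. Then $\rho_\delta$ splits if and only if*

* *the positive entries of $\delta$ are $(1)$ or $(1,1)$, or*
* *$n=3$ and $\delta$ is a permutation of $(2,-1,-1)$.*

Thus for $n\ge4$ Sills's list of product formulas is complete. Finally, Corollary 8 gives the q-analogues of the two formulas of [10].

## 3. Marked matrices

**Lemma 5.**

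(a) *In a marked matrix, $v_{ij}=0$ for $i>k$, every $r_j$ is at most $k+1$, and $(S_1,\dots,S_k)$ is admissible.*

(b) *Exactly $K(\mathbf S)$ marked matrices have a given admissible chain $\mathbf S$.*

(c) *There are at most $(2n+1)^{kp}$ marked matrices, where $p=\sum_j\max(\delta_j,0)$.*

*Proof.* For $m\ge0$ put

$$\epsilon_{mj}=\begin{cases}\sum_{i\le m}v_{ij}-m=\sum_{i\le m}(v_{ij}-1),&j\in S_m,\\[2pt] \sum_{i\le m}v_{ij}-\delta_j=-\sum_{i>m}v_{ij},&j\notin S_m.\end{cases}$$

These integers are nonnegative. Since $\delta(\bar S_m)=-\delta(S_m)$, the first $m$ rows have total sum zero if and only if

$$\sum_j\epsilon_{mj}=\delta(S_m)-m|S_m|.\tag{4}$$

(a) Admissibility follows from (4). For $m\ge k$ the right side of (4) is $\sum_{j\in S_m}(\delta_j-m)\le0$. Hence every $\epsilon_{mj}$ vanishes, and $\delta_j=m$ for $j\in S_m$. It follows that $S_{k+1}=\emptyset$ and that $\sum_{i\le m}v_{ij}=\delta_j$ for all $j$ and all $m\ge k$. So the rows after row $k$ vanish.

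(b) The chain determines $r$. Admissibility forces $\delta_j=k$ for $j\in S_k$. Such a column must consist of $k$ ones, and it contributes nothing to the left side of (4).

Every other column has $r_j\le k$. It is specified freely by the nonnegative integers
$$f_{ij}=v_{ij}-1\quad(i<r_j),\qquad f_{ij}=-v_{ij}\quad(r_j<i\le k),$$
because the column sum determines the marked entry. The row sums vanish exactly when (4) holds for $1\le m<k$.

The variable $f_{ij}$ occurs in $\epsilon_{mj}$ exactly when $\min(i,r_j)\le m<\max(i,r_j)$. For $1\le i<l\le k$, there are therefore $n_i+n_l$ variables that occur precisely in the equations $m=i,\dots,l-1$. This gives (2).

(c) The data $\big(S_m,(\epsilon_{mj})_j\big)$ for $1\le m\le k$ determine $(v,r)$. For each $m$ they form a multiset on $2n$ symbols of size $|S_m|+d_m\le\delta(S_m)\le p$. ∎

## 4. Proof of Theorems 1 and 2

Let $\Lambda=\bigoplus_N\Lambda_N$ be the graded ring of symmetric functions over $\mathbb Q[t_1,\dots,t_n]$, with power sums $p_l$ and Schur functions $s_\lambda$. Let $H(x)$ be multiplication by $\exp\big(\sum_{l\ge1}p_lx^{-l}/l\big)$. Let $\Gamma(x)$ be the substitution $p_l\mapsto p_l+x^l$. Define operators $B^t_d$ by

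$$V_t(x)=H(x)\,\Gamma(x)^{-1}\,\Gamma(tx)=\sum_{d\in\mathbb Z}B_d^t\,x^d.$$

This is Jing's Hall–Littlewood vertex operator [5], in the form used by Garsia [4]. The operator $B^t_d$ maps $\Lambda_N$ to $\Lambda_{N-d}$. We give each factor its own parameter and set

$$Z_\delta=\sum_{N\ge0}q^N\operatorname{tr}\big(B^{t_1}_{\delta_1}\cdots B^{t_n}_{\delta_n}\,\big|\,\Lambda_N\big)\in\mathbb Q[t_1,\dots,t_n][[q]].$$

### 4.1 The trace in the power-sum basis

The first computation is a standard free-boson trace, of the kind used in [1, 2].

**Lemma 6.** *At $t_j=q^{a_j}$,*
$$Z_\delta=\frac{(q)_{a_1}\cdots(q)_{a_n}}{(q)_\infty}\,[x^\delta]D(x;a).$$

*Proof.* The definitions give
$$\Gamma(x)^{-1}\Gamma(tx)\,H(y)=\frac{1-x/y}{1-tx/y}\,H(y)\,\Gamma(x)^{-1}\Gamma(tx),$$
where the fraction is expanded in powers of $x/y$. Therefore

$$V_{t_1}(x_1)\cdots V_{t_n}(x_n)=\prod_{i<j}\frac{1-x_i/x_j}{1-t_ix_i/x_j}\cdot W.$$

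Here $W$ first substitutes $p_l\mapsto p_l+\beta_l$ and then multiplies by $\exp(\sum_l\alpha_lp_l)$, where

$$\alpha_l=\frac1l\sum_jx_j^{-l},\qquad\beta_l=\sum_i(t_i^l-1)x_i^l.$$

The diagonal entry of $W$ at the basis element $\prod_lp_l^{m_l}$ is $\prod_l\sum_c\binom{m_l}{c}(\alpha_l\beta_l)^c/c!$. We also have

$$\sum_{m\ge0}z^m\sum_{c}\binom mc\frac{w^c}{c!}=\frac1{1-z}\exp\frac{zw}{1-z}.$$

So the graded trace of $W$ is

$$\frac1{(q)_\infty}\exp\sum_{l\ge1}\frac{q^l\alpha_l\beta_l}{1-q^l}=\frac1{(q)_\infty}\prod_{i,j=1}^n\frac{(qx_i/x_j)_\infty}{(qt_ix_i/x_j)_\infty}.$$

The coefficient of each power of $q$ here is a Laurent polynomial in $x$, so multiplication by the prefactor is well defined. Thus

$$Z_\delta=\frac1{(q)_\infty}\,[x^\delta]\prod_{i<j}\frac{1-x_i/x_j}{1-t_ix_i/x_j}\prod_{i,j}\frac{(qx_i/x_j)_\infty}{(qt_ix_i/x_j)_\infty}.$$

Put $t_i=q^{a_i}$. The ordered pair $(i,j)$ contributes $(x_i/x_j)_{a_i}$ if $i<j$, contributes $(qx_i/x_j)_{a_i}$ if $i>j$, and contributes $(q)_{a_i}$ if $i=j$. ∎

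### 4.2 The trace in the Schur basis

We pad partitions with infinitely many zeros. Write $\nu\prec\lambda$ if $\lambda_i\ge\nu_i\ge\lambda_{i+1}$ for all $i$. We use the branching rule and Bernstein's formula [11, I.5 and I.5, Example 29]:

$$\Gamma(u)s_\lambda=\sum_{\nu\prec\lambda}u^{|\lambda|-|\nu|}s_\nu,\qquad H(x)\Gamma(x)^{-1}s_\nu=\sum_{c\in\mathbb Z}x^{-c}s_{(c,\nu)}.\tag{5}$$

Here $s_{(c,\nu)}$ is the Jacobi–Trudi determinant of the sequence $(c,\nu_1,\nu_2,\dots)$.

For a partition $\mu$ and $r\ge1$, define the partition
$$\mu^{[r]}=(\mu_1+1,\dots,\mu_{r-1}+1,\mu_{r+1},\mu_{r+2},\dots).$$

**Lemma 7.** *If $|\lambda|=|\mu|+d$, then*

$$[s_\mu]\,B^t_ds_\lambda=\sum_{r\ge1:\ \mu^{[r]}\prec\lambda}(-1)^{r-1}\,t^{\,d+1-r+\mu_r}.$$

*All exponents in this sum are nonnegative.*

*Proof.* By (5),
$$B^t_ds_\lambda=\sum_{\nu\prec\lambda}t^{|\lambda|-|\nu|}\,s_{(|\lambda|-|\nu|-d,\ \nu)}.$$

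The determinant $s_{(c,\nu)}$ either vanishes or becomes the determinant of a partition when its first row is moved to a unique position $r$. In the second case it equals $(-1)^{r-1}s_\mu$, where
$$\mu=(\nu_1-1,\dots,\nu_{r-1}-1,\ c+r-1,\ \nu_r,\nu_{r+1},\dots).$$
Equivalently, $\nu=\mu^{[r]}$ and $c=\mu_r-r+1$.

For $\nu=\mu^{[r]}$ we have $|\lambda|-|\nu|=d+1-r+\mu_r$. So the condition on $c=|\lambda|-|\nu|-d$ holds automatically. The exponent is nonnegative because $\nu\prec\lambda$. ∎

*Proof of Theorem 1.* By Lemma 7,

$$Z_\delta=\sum q^{|\lambda^0|}\prod_{j=1}^n(-1)^{r_j-1}\,t_j^{\,\delta_j+1-r_j+\lambda^{j-1}_{r_j}}.\tag{6}$$

The sum runs over $r\in\mathbb Z_{\ge1}^n$ and partitions $\lambda^0,\lambda^1,\dots,\lambda^n=\lambda^0$ such that
$$|\lambda^j|=|\lambda^{j-1}|+\delta_j,\qquad(\lambda^{j-1})^{[r_j]}\prec\lambda^j.$$

Change variables to
$$v_{mj}=\lambda^j_m-\lambda^{j-1}_m,\qquad g_m=\lambda^0_m-\lambda^0_{m+1},$$
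so that
$$\lambda^j_m=P_{m,j}+\sum_{i\ge m}g_i.\tag{7}$$

The condition $\lambda^n=\lambda^0$ and the conditions on sizes say that $v$ has row sums $0$ and column sums $\delta_j$. The interlacing conditions translate as follows.

* For $m<r_j$ they read $\lambda^j_m\ge\lambda^{j-1}_m+1\ge\lambda^j_{m+1}$. This means $v_{mj}\ge1$ and $g_m\ge\theta_{mj}$.
* For $m\ge r_j$ they read $\lambda^j_m\ge\lambda^{j-1}_{m+1}\ge\lambda^j_{m+1}$. This means $g_m\ge\theta_{mj}$ and $v_{m+1,j}\le0$.

So $(v,r)$ is a marked matrix, and $g_m\ge\theta_m$ for all $m$.

Conversely, take a marked matrix and a finitely supported integer sequence $g$ with $g_m\ge\theta_m$ for all $m$. The sequences $\lambda^j$ defined by (7) are finitely supported. The inequalities above make them weakly decreasing, so they are partitions. The change of variables is therefore a bijection.

We have $|\lambda^0|=\sum_m mg_m$, and $r_j\le m$ exactly when $j\in\bar S_m$. By (7), the summand of (6) is

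$$\prod_j(-1)^{r_j-1}t_j^{\eta_j}\prod_{m\ge1}\big(q^mt_{\bar S_m}\big)^{g_m}.\tag{8}$$

For $m>k$, Lemma 5(a) gives $\theta_m=0$ and $t_{\bar S_m}=T$. Summing the geometric series in each $g_m$ now yields

$$Z_\delta=\frac{R_\delta(q;t)}{(qT)_\infty}.$$

Put $t_j=q^{a_j}$, so that $(qT)_\infty=(q)_\infty/(q)_\sigma$, and compare with Lemma 6. ∎

*Proof of Theorem 2.* Let $q\to1$ in Theorem 1. Use $\sum_j(r_j-1)=\sum_{m=1}^k|S_m|$, and collect the terms by Lemma 5(b). ∎

## 5. Proof of Theorem 3

Put $L_{S,m}=m+a(\bar S)$.

**The case $q=1$.** In (3), a factor with $S_m=\emptyset$ equals $1$, and every other factor has $(S_m,m)\in\mathcal P$. So in lowest terms

$$\rho_\delta=N\Big/\prod_{(S,m)\in\mathcal P'}L_{S,m}$$

for some polynomial $N$ and some $\mathcal P'\subseteq\mathcal P$. We must show that $\mathcal P'=\mathcal P$. Consider

$$\rho^\infty(a)=\lim_{u\to\infty}\rho_\delta(ua)=\sum_{\mathbf S}K(\mathbf S)\prod_{m=1}^k(-1)^{|S_m|}\frac{\sigma}{a(\bar S_m)}.$$

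This limit is finite for generic $a$. Hence $\deg N\le|\mathcal P'|$, and $\rho^\infty\prod_{(S,m)\in\mathcal P'}a(\bar S)$ is a polynomial.

Fix a nonempty $S$ with $M=\lfloor\delta(S)/|S|\rfloor\ge1$, and note that $M\le k$. It suffices to show that $\rho^\infty$ has a pole of order $M$ along $a(\bar S)=0$. That forces all of $(S,1),\dots,(S,M)$ to lie in $\mathcal P'$.

In an admissible chain, $S_m=S$ is possible only for $m\le M$. So $(a(\bar S)/\sigma)^M\rho^\infty$ restricts to a rational function on the hyperplane $a(\bar S)=0$. Only chains with $S_1=\dots=S_M=S$ contribute, and these have $S_m\subsetneq S$ for $m>M$. The restriction is

$$(-1)^{M|S|}\sum_{\mathbf S:\ S_1=\dots=S_M=S}K(\mathbf S)\prod_{m>M,\ S_m\ne\emptyset}(-1)^{|S_m|}\frac{a(S)}{a(S\setminus S_m)}.$$

Each set $S\setminus S_m$ here is a nonempty proper subset of $S$. We may therefore restrict further to $a(S)=0$. The result is $\pm K(\mathbf S^*)$, where $\mathbf S^*$ consists of $M$ copies of $S$ followed by empty sets.

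It remains to exhibit a marked matrix with chain $\mathbf S^*$. Put $d=\delta(S)-M|S|\ge0$ and choose $j_0\in\bar S$.

* For $j\in S$, let $r_j=M+1$. Put $1$ in rows $1,\dots,M$ and $\delta_j-M$ in row $M+1$.
* Let $r_{j_0}=1$. Put $-|S|$ in rows $2,\dots,M$ and $-d$ in row $M+1$. Choose the first entry so that the column sum is $\delta_{j_0}$.
* For every other $j$, let $r_j=1$ and put $\delta_j$ in row $1$.

All remaining entries are zero. The sign conditions and column sums hold. Every row after the first has sum zero, and hence so does the first. Thus $K(\mathbf S^*)>0$, and $\mathcal P'=\mathcal P$.

**General $q$.** The signed monomial in each term of (1) is (8) with $g_m=\theta_m$. It is a term of (6), so its exponents are nonnegative. The binomials $1-q^mt_{\bar S}$ with $(S,m)\in\mathcal P$ are pairwise non-associate. They are irreducible, being primitive and linear in some $t_j$. Hence in lowest terms

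$$R_\delta=\widetilde N(q,t)\Big/\prod_{(S,m)\in\mathcal P''}(1-q^mt_{\bar S})$$

for some polynomial $\widetilde N$ and some $\mathcal P''\subseteq\mathcal P$.

Substitute $q=e^h$ and $t_j=e^{ha_j}$, with the $a_j$ indeterminates. Then $R_\delta=\rho_\delta+O(h)$ and $1-q^mt_{\bar S}=-hL_{S,m}+O(h^2)$, while $\widetilde N$ lies in $\mathbb Q[a][[h]]$. Up to sign, the coefficient of $h^{|\mathcal P''|}$ in $\widetilde N$ is $\rho_\delta\prod_{\mathcal P''}L_{S,m}$. This product is therefore a polynomial. The first part gives $\mathcal P''=\mathcal P$. ∎

## 6. Proof of Theorem 4

Put $z=1+\sigma$ and $I=\{j:\delta_j>0\}$. Then $\emptyset\ne I\ne[n]$.

**Sufficiency.** In the first layer, with $I=\{i\}$ or $I=\{i,j\}$, formula (3) gives Sills's expressions

$$-\frac{a_i}{z-a_i},\qquad\frac{a_ia_j(2z-a_i-a_j)}{(z-a_i)(z-a_j)(z-a_i-a_j)}.$$

For $\delta=(2,-1,-1)$ it gives, in agreement with [10],
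$$\frac{a_1(2a_1+a_2+a_3)}{(1+a_2+a_3)(2+a_2+a_3)}.$$

**Necessity.** By Theorem 3 and its proof, $\rho_\delta=N/Q$ in lowest terms, where $Q=\prod_{\mathcal P}L_{S,m}$ and $\deg N\le|\mathcal P|$.

Every term of (3) with $S_1\ne\emptyset$ contains the factor $z$, and the remaining term is $1$. So $N\equiv Q\pmod z$. Each $L_{S,m}$ is nonconstant modulo $z$.

Suppose that $N$ splits. Unique factorization in $\mathbb C[a]/(z)$ and the degree bound give

$$N=\prod_{(S,m)\in\mathcal P}(L_{S,m}+c_{S,m}z)$$

for constants $c_{S,m}$. They are all nonzero, because $N$ and $Q$ are coprime.

Call $(A,m),(B,m')\in\mathcal P$ *incompatible* if $A\ne B$ and either $m=m'$ or neither set contains the other. In that case no chain has both $S_m=A$ and $S_{m'}=B$. By (3), $N=Q\rho_\delta$ then lies in the prime ideal $(L_{A,m},L_{B,m'})$, and so does one of its factors. Thus for some $(C,m'')\in\mathcal P$,

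$$L_{C,m''}+cz=\alpha L_{A,m}+\beta L_{B,m'}.$$

The constants $c,\alpha,\beta$ are all nonzero, by coprimality. Comparing coefficients, and writing $\mathbf 1_S$ for the indicator function of $S$ on $[n]$, we get

$$\mathbf 1_{\bar C}+c=\alpha\mathbf 1_{\bar A}+\beta\mathbf 1_{\bar B},\qquad m''+c=\alpha m+\beta m'.\tag{9}$$

If $A\cap B\ne\emptyset$, evaluating at a common element gives $c=-1$. In that case

$$\mathbf 1_C=-\alpha\mathbf 1_{\bar A}-\beta\mathbf 1_{\bar B}.\tag{10}$$

*Step 1: every $(B,m)\in\mathcal P$ has $B\subseteq I$.* Suppose $j\in B$ and $\delta_j\le0$. Then $A=B\setminus\{j\}$ is nonempty, and $(A,m)\in\mathcal P$ is incompatible with $(B,m)$. Evaluating (10) at $j$ gives $\alpha=-1$. Evaluating it on $\bar B$ gives $1-\beta\in\{0,1\}$, so $\beta=1$. Hence $C=\{j\}$, which contradicts $\delta(C)>0$.

*Step 2: $|I|\le2$.* Suppose $i,j,l\in I$ are distinct. Take $A=\{i,j\}$, $B=\{j,l\}$ and $m=m'=1$. Evaluating (10) at $l$ and at $i$ gives $\alpha=\beta=-1$. Then $\mathbf 1_C$ takes the value $2$ outside $I$, which is impossible.

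*Step 3: the case $I=\{i,j\}$.* Take $(A,m)=(\{i\},\delta_i)$ and $(B,m')=(\{j\},\delta_j)$. By Step 1, $C\subseteq I$. Evaluating (9) outside $I$ gives $1+c=\alpha+\beta$, and therefore $\mathbf 1_C=\alpha\mathbf 1_A+\beta\mathbf 1_B$. It follows that $\alpha=\beta=c=1$, that $C=I$, and that $m''=\delta_i+\delta_j-1$. The condition $2m''\le\delta_i+\delta_j$ now forces $\delta_i=\delta_j=1$.

*Step 4: the case $I=\{i\}$ with $\delta_i=k\ge2$.* By Step 1, $(\{i,j\},1)\notin\mathcal P$ for each $j\ne i$. So $-\delta_j\ge k-1$ for each $j\ne i$. Summing gives $k\ge(n-1)(k-1)$. Since $n\ge3$, this forces $n=3$, $k=2$ and $\delta_j=-1$ for $j\ne i$. ∎

## 7. The q-analogues of the two coefficients of Lv, Xin and Zhou

Let $\mathbf e_i$ be the unit vectors, and let $\chi(\cdot)$ be $1$ or $0$ according as its argument is true or false. The cyclic symmetry

$$D(x_1,\dots,x_n;a_1,\dots,a_n)=D(x_2,\dots,x_n,x_1/q;\,a_2,\dots,a_n,a_1)$$

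lets us place the squared variable first.

**Corollary 8.** *Let $\delta=2\mathbf e_1-\mathbf e_s-\mathbf e_u$ with $2\le s\le u\le n$. Put*

$$\tau=t_2\cdots t_n,\qquad\pi=\prod_{1<j<s}t_j\prod_{1<j<u}t_j,$$
$$c_i=\chi(i>s)+\chi(i>u)+\chi(i=s=u),\qquad w_i=\frac{(q\tau)^{c_i}}{t_2\cdots t_i}.$$

*Then*

$$R_\delta=\frac{\pi(1-t_1)}{1-q\tau}\Bigg[-t_1+\frac{1-qT}{1-q^2\tau}\Bigg(\sum_{i\in\{s,u\}}w_i-\sum_{i\notin\{1,s,u\}}w_i\,\frac{1-t_i}{t_i-q\tau}\Bigg)\Bigg].$$

*The first sum has a single term when $s=u$.*

*Proof.* Put $\Pi_j=\delta_1+\dots+\delta_j$, so that $\pi=\prod_{j\ge2}t_j^{\Pi_j}$. In an admissible chain, $S_2\subseteq\{1\}$, and $S_1$ is $\emptyset$, $\{1\}$, or $\{1,i\}$ with $\delta_i=0$. By (4), the marked matrices fall into the three groups below. Unlisted marks equal $1$. In every case $\eta_1=3-r_1$ and $\theta_2=0$.

(i) The rows are $\delta$ and $0$, and $r_1\in\{1,2\}$. Here $\theta_1=0$ and $\eta_j=\Pi_j$ for $j\ge2$. The two terms sum to
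$$-\frac{\pi t_1(1-t_1)}{1-q\tau}.$$

(ii) For some $i\ge2$ the rows are $\delta-\mathbf e_1+\mathbf e_i$ and $\mathbf e_1-\mathbf e_i$, and $r_1\in\{2,3\}$. Here $\theta_1=\max(2-\Pi_{i-1},\,1-\Pi_i)=c_i$, and $\eta_j=\Pi_j-\chi(j\le i)$ for $j\ge2$. The two terms sum to
$$\pi w_i\,\frac{(1-qT)(1-t_1)}{(1-q\tau)(1-q^2\tau)}.$$

(iii) The data are as in (ii), but $i\notin\{s,u\}$ and $r_i=2$. Now $\eta_i=0$, while $\theta_1=c_i=2-\Pi_i$ is unchanged. So the contribution is that of (ii) multiplied by $-(1-q\tau)/(t_i-q\tau)$.

Adding the three groups proves the formula. ∎

Putting $t_j=q^{a_j}$ and letting $q\to1$ recovers Theorems 1.2 and 1.3 of [10]. For $\delta=(2,-2,0,0)$, the corollary agrees with the rational function computed in [3].
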